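\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktoc=page]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\qed}{\hfill$\square$\medskip}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof of sharp non-uniqueness for the\\
2D hyper-dissipative Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
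\maketitle

\noindent{\bf Abstract.} We give a short, self-contained proof of the theorem of
Du and Li [arXiv:2407.06880] on non-uniqueness in $L^\gamma_tW^{s,p}_x$ for the
two-dimensional Navier-Stokes equations with dissipation $(-\Delta)^\alpha$,
$\alpha\in[1,\frac32)$. Both of their super-critical regimes are covered, together
with the $H^{\beta'}_{t,x}$ regularity and the bound on the dimension of the
singular times. An approximate solution is replaced by a piecewise exact one, and
each jump is then produced by one short pulse. The pulse is an explicit
trigonometric polynomial in $x$, has a single corrector, and is given by the same
formula in the two regimes.

\tableofcontents

\section{Introduction and main results}

\subsection{Background.}
We are concerned with the Cauchy problem
\begin{equation}\label{NS}
\partial_tu+\nu(-\Delta)^\alpha u+(u\cdot\nabla)u+\nabla\mathsf P=0,\qquad
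\dive u=0,\qquad u|_{t=0}=u^{\rm in}
\end{equation}
on $[0,T]\times\T^2$, where $\T^2=\R^2/\Z^2$, $\nu>0$ and $1\le\alpha<\frac32$.
The scaling of \eqref{NS} preserves the norm of $L^\gamma_t\dot W^{s,p}_x$
exactly when
\begin{equation}\label{LPS}
\frac{2\alpha}{\gamma}+\frac2p=2\alpha-1+s .
\end{equation}
This is the generalized Lady\v{z}enskaya-Prodi-Serrin condition. A space is
super-critical if the left-hand side is the larger one.

\subsection{Summary of existence and uniqueness results.}
For $\alpha\ge1$, Leray-Hopf solutions in two dimensions are global and unique
\cite{Lions}. For $\alpha=1$, uniqueness also holds among all distributional
solutions in the critical classes $L^\gamma_tL^p_x$, $\gamma<\infty$, and
$C_tL^2_x$; see \cite[Theorem 1.3]{CL22} and the references there. Uniqueness for
$\alpha>1$ is discussed in \cite[Appendix B]{DL}. These results explain the word
``sharp''. They are neither used nor reproved here.

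\subsection{Statement of the problem.}
For $\alpha=1$, Cheskidov and Luo showed that uniqueness fails in
$L^\gamma_tL^\infty_x$ for $\gamma<2$ \cite{CL22} and in $C_tL^p_x$ for $p<2$
\cite{CL23}. Fractional dissipation was treated by Li, Qu, Zeng and Zhang
\cite{LQZZ} in three dimensions, by Gorini \cite{Gor} along the lines of
\cite{CL22}, and by Li and Tan \cite{LT} near the endpoint $\gamma=\infty$, $s=0$
in two dimensions. Du and Li \cite{DL} reached both endpoints $\gamma=\infty$ and
$p=\infty$ of \eqref{LPS} for all $\alpha\in[1,\frac32)$. For later
non-uniqueness results in other classes of solutions, see \cite{CP,CDP,CH,CLY}.

The proof in \cite{DL} consists of a gluing stage, whose stability estimates are
taken from \cite{BCV,LQZZ}, and two convex integration schemes, one for each
endpoint. This suggests the following question, which we answer affirmatively.

\begin{Question}
Does the whole main theorem of \cite{DL} follow from one elementary construction?
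\end{Question}

\subsection{Convex integration technique.}
Our argument belongs to the method of De Lellis and Sz\'ekelyhidi \cite{DLS}, and
its ingredients have the following sources. Intermittency through Dirichlet
kernels and the temporal corrector are due to Buckmaster and Vicol \cite{BV}. Our
building block is a variant of the accelerating jets of \cite{CL23}, which combine
the jets of Buckmaster, Colombo and Vicol \cite{BCV} with the temporal
concentration of \cite{CL22}. Near $p=\infty$ it is essentially a Mikado flow
\cite{DS}. As in \cite{CL22}, we let blocks with different directions cross.
Gluing of exact solutions was introduced by Isett \cite{Isett}, and was used to
confine the singular times in \cite{BCV,CL22}.

The idea of imitating an impulsive force by a short burst of oscillations goes
back to Shnirelman \cite{Shn}. Time averages along the path of a moving vortex
cancel the error in the work of Bru\`e, Colombo and Kumar \cite{BCK}, and the time
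integral of a quadratic interaction creates a prescribed velocity in that of
Coiculescu and Palasek \cite{CP}. Frequency-truncated amplitudes appear, for
instance, in \cite{CKL}. The way in which we combine these ideas is described in
Section \ref{comments}.

\subsection{Notations.}
A vector field is \emph{admissible} if it is smooth, and divergence-free and
mean-free in $x$. The \emph{spectrum} of a function is the support of its Fourier
coefficients in $x$, and $\PP$ is the Leray projector. The closed
$\eps_*$-neighborhood of $\mathscr A$ in $[0,T]$ is $\mathscr N_{\eps_*}(\mathscr A)$.
Constants in $\lesssim$ and $\simeq$ may depend on $\alpha,\nu,T,s,\gamma,p$.
The space $W^{s,p}$ may be given any of its usual definitions, since we only use
that it is a Banach space with
$B^s_{p,1}\hookrightarrow W^{s,p}\hookrightarrow L^p$. We work with three norms:
\begin{gather*}
\|u\|_X=\|u\|_{L^1_tL^2_x}+\|u\|_{L^\gamma_tW^{s,p}_x},\qquad
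\tn u=\|u\|_{L^\infty_tH^5_x}+\|\partial_tu\|_{L^\infty_tH^2_x},\\
\|f\|_Y=\|\nabla\Delta^{-1}f\|_{L^1(\T^2)}\quad\text{for mean-free }f.
\end{gather*}
Plancherel's theorem and integration by parts give
\begin{equation}\label{Y}
\|f\|_Y\lesssim\|f\|_{H^{-1}},\qquad
\|\PP\dive S\|_Y\lesssim\|S\|_{L^2},\qquad
\Big|\int_{\T^2}f\cdot\zeta\,dx\Big|\le\|f\|_Y\|\nabla\zeta\|_{L^\infty}.
\end{equation}

\subsection{Main results.}
\begin{Definition}\label{weak} (Weak solution)
A field $u\in L^2([0,T]\times\T^2)$, divergence-free at each time, is a weak
solution of \eqref{NS} if
\[
\int_{\T^2}u^{\rm in}\cdot\zeta(0)\,dx+\int_0^T\!\!\int_{\T^2}
u\cdot\big(\partial_t\zeta-\nu(-\Delta)^\alpha\zeta+(u\cdot\nabla)\zeta\big)\,dx\,dt=0
\]
for all divergence-free $\zeta\in C^\infty_c([0,T)\times\T^2)$.
\end{Definition}

For $j=1,2$, the regime $\mathcal A_j$ of \cite{DL} consists of the triples
$(s,\gamma,p)$ with $\gamma,p\in[1,\infty]$ and $0\le s<s_j$, where
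\[
s_1=\frac{4\alpha-4}{\gamma}+\frac2p+1-2\alpha,\qquad
s_2=\frac{2\alpha}{\gamma}+\frac{2\alpha-2}{p}+1-2\alpha .
\]
In both regimes $s<1+\frac1p\le\min\{2,1+\frac2p\}$, so that
\begin{equation}\label{emb}
H^2(\T^2)\hookrightarrow B^s_{p,1}(\T^2)\hookrightarrow W^{s,p}(\T^2).
\end{equation}
The following is \cite[Theorem 1.2]{DL}, with $\eta_*$ and $\eps_*$ prescribed
arbitrarily.

\begin{Theorem}\label{main} (Main theorem)
Let $\alpha\in[1,\frac32)$, $(s,\gamma,p)\in\mathcal A_1\cup\mathcal A_2$ and
$\eta_*>0$. There is $\beta'\in(0,1)$ such that, for every $\eps_*>0$ and every
admissible $\tilde u$ on $[0,T]\times\T^2$, one can find a field $u$ and an open
set $\mathscr G=\bigcup_{i=1}^\infty(a_i,b_i)\subset[0,T]$ with these properties.

$(i)$ Weak solution: $u$ is a mean-free weak solution of \eqref{NS} with
$u^{\rm in}=\tilde u(0)$.

$(ii)$ Regularity: $u\in H^{\beta'}_{t,x}\cap L^\gamma_tW^{s,p}_x$, and
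$u\in C_tW^{s,p}_x$ if $\gamma=\infty$. It is a smooth solution on
$\mathscr G\times\T^2$ and near $t=T$. Near $t=0$ it equals the smooth solution
issued from $\tilde u(0)$.

$(iii)$ Singular times: $\mathscr B=[0,T]\setminus\mathscr G$ has Hausdorff
dimension less than $\eta_*$. In particular $\mathcal H^{\eta_*}(\mathscr B)=0$.

$(iv)$ Temporal support: $\supp_tu\subset\mathscr N_{\eps_*}(\supp_t\tilde u)$.

$(v)$ Closeness:
$\|u-\tilde u\|_{L^1_tL^2_x}+\|u-\tilde u\|_{L^\gamma_tW^{s,p}_x}\le\eps_*$.
\end{Theorem}

\begin{Corollary}\label{cor} (Non-uniqueness)
For the same exponents, each admissible datum has infinitely many weak solutions
in $L^\gamma_tW^{s,p}_x$.
\end{Corollary}

\subsection{Comments on main results.}\label{comments}
Since the statement is known, our comments concern the proof.

{\bf (1) Gluing and perturbation happen at the same time.} We pass from one exact
solution to the next with a cutoff $\theta(t)$, and the perturbation has the time
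profile $g$ with $g^2=\theta'$. It therefore has to cancel only $\theta'(t)U(x)$,
where $U$ is the jump. The amplitudes do not depend on time, and there is no
temporal oscillation and no corrector for it. The jumps are estimated by the
fundamental theorem of calculus. No Reynolds stress is carried through the
iteration, whose only hypothesis is $\tn u\le L$.

{\bf (2) One building block serves both endpoints.} The jets of \cite{CL23,DL}
travel at a speed proportional to $g$. Their corrector then leaves an error
containing $g'$, which is why \cite[Section 5]{DL} needs a second scheme in
$\mathcal A_2$. Our jets travel at a speed proportional to $g^2$ and make a whole
number of turns around the torus. The corrector is then an exact primitive in
time, it vanishes once the pulse is over, and that error does not arise.

{\bf (3) The perturbation has bounded spectrum.} Orthogonality and Bernstein's
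inequality replace the decorrelation lemma, the stationary phase lemma and the
estimates of higher derivatives. The projector $\PP$ replaces the
incompressibility corrector. No shifts in space or time are needed.

\medskip
Besides textbook Fourier analysis, we use only the local existence of smooth
solutions. Section \ref{S2} reduces the iteration to the construction of one
pulse. The pulse is built in Section \ref{S3}, and its error is estimated in
Section \ref{S4}. Section \ref{S5} proves the main results, and Appendix
\ref{app} records the standard tools.

\section{Main iteration and concentrating the error}\label{S2}

\subsection{Main iteration.}
From now on $\alpha$ and $(s,\gamma,p)\in\mathcal A_j$ are fixed. For admissible
$u$ put
\[
F(u)=\nu(-\Delta)^\alpha u+\PP\dive(u\otimes u),\qquad
E(u)=\partial_tu+F(u),\qquad \mathcal I(u)=\supp_tE(u).
\]
Thus $u$ solves the equations outside the set of times $\mathcal I(u)$. Since
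$2\alpha<3$ and $H^2\hookrightarrow L^\infty$, we have, using \eqref{Y},
\begin{equation}\label{F}
\begin{aligned}
\|F(u)\|_{H^2}&\lesssim\|u\|_{H^5}+\|u\|_{H^5}^2,\\
\|F(u)-F(v)\|_Y&\lesssim(1+\|u\|_{H^2}+\|v\|_{H^2})\|u-v\|_{H^2}.
\end{aligned}
\end{equation}

\begin{Proposition}\label{iter} (Main iteration)
Let $b\ge8$. There is an integer $B\ge b$, depending only on $b,\alpha,s,\gamma,p$,
such that the following holds for all sufficiently large integers $L$. Put
$h=TL^{-4}$ and $\delta=L^{-b}$. For each admissible $u$ on $[0,T]\times\T^2$ with
$\tn u\le L$ there is an admissible $u^+$ with $u^+(0)=u(0)$ and
\begin{gather}
\tn{u^+}\le L^B,\qquad \|E(u^+)\|_{L^1_tY}\le L^{-1},\qquad
\|u^+-u\|_X\le L^{-1},\label{it1}\\
\|u^+-u\|^2_{L^2_{t,x}}\lesssim\|E(u)\|_{L^1_tY}+L^{-1},\label{it2}\\
\supp_t(u^+-u)\subset\mathcal I(u)+[0,2h],\qquad
\mathcal I(u^+)\subset\bigcup_{1\le i<L^4}[ih,ih+\delta].\label{it3}
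\end{gather}
\end{Proposition}

All of the convex integration is contained in the next statement, which does not
involve $u$. It says that the self-interaction of a short pulse can produce a
prescribed jump $U$ of the velocity. It is proved in Sections \ref{S3} and
\ref{S4}.

\begin{Proposition}\label{pulse} (Pulse)
There is $A=A(\alpha,s,\gamma,p)\ge1$ such that, for every sufficiently small
$\delta>0$, there is $\theta\in C^\infty(\R)$ with
\[
\theta(0)=0,\qquad\theta(\delta)=1,\qquad\supp\theta'\subset(0,\delta),\qquad
0\le\theta'\le\delta^{-A},
\]
and with the following property. For each admissible $U=U(x)$ with
$\|U\|_{H^2}\le1$ there is an admissible $w$ with $\supp_tw\subset(0,\delta)$,
equal to zero if $U=0$, such that
\begin{gather}
\|w\|_X\le\delta,\qquad \|w\|^2_{L^2_{t,x}}\lesssim\|U\|_Y+\delta,\qquad
\tn w\le\delta^{-A},\label{p1}\\
\|E(w)+\theta'U\|_{L^1_tY}\le\delta.\label{p2}
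\end{gather}
\end{Proposition}

\subsection{Concentrating the error.}
{\bf Proof of Proposition \ref{iter}.} We take $L$ so large that $\delta<h$ and
that Proposition \ref{pulse} applies.

{\bf Step 1: The jumps.} Let $t_i=ih$. For $0\le i<L^4$, let $v_i$ solve
$E(v_i)=0$ with $v_i(t_i)=u(t_i)$. For large $L$, Lemma \ref{local} provides $v_i$
on $[t_i,t_{i+2}]\cap[0,T]$. On this interval, by \eqref{F} and integration in
time,
\begin{equation}\label{vi}
\|v_i\|_{H^5}\le2L,\qquad\|\partial_tv_i\|_{H^2}\lesssim L^2,\qquad
\|u-v_i\|_{H^2}\lesssim L^2h\lesssim L^{-2}.
\end{equation}
For $1\le i<L^4$, the jump at $t_i$ is
\[
U_i=(v_i-v_{i-1})(t_i)=(u-v_{i-1})(t_i)
=\int_{t_{i-1}}^{t_i}\big(E(u)-F(u)+F(v_{i-1})\big)\,dt .
\]
By \eqref{vi} we have $\|U_i\|_{H^2}\le1$ for large $L$, and by \eqref{F} and
\eqref{vi},
\begin{equation}\label{jumps}
\sum_i\|U_i\|_Y\lesssim\|E(u)\|_{L^1_tY}+L^{-1}.
\end{equation}

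{\bf Step 2: The new velocity.} Let $\theta_i=\theta(\cdot-t_i)$, and let $w_i$ be
the pulse associated with $U_i$, translated in time by $t_i$. Put $u^+=v_0$ on
$[0,t_1]$ and
\[
u^+=\bar u+w_i,\qquad \bar u=\theta_iv_i+(1-\theta_i)v_{i-1}
\qquad\text{on }[t_i,t_{i+1}],\quad 1\le i<L^4 .
\]
Near $t_i$ we have $u^+=v_{i-1}$ on both sides, so $u^+$ is admissible. The $w_i$
have disjoint temporal supports. Hence \eqref{emb}, \eqref{p1} and \eqref{vi} give
\begin{gather*}
\tn{u^+}\lesssim L^2+L^{bA},\qquad \|u^+-u\|_X\lesssim L^{-2}+L^4\delta,\\
\|u^+-u\|^2_{L^2_{t,x}}\lesssim L^{-4}+L^4\delta+\sum_i\|U_i\|_Y .
\end{gather*}
With \eqref{jumps} and $B=\lceil bA\rceil+1$, this proves \eqref{it2} and the
first and third bounds in \eqref{it1}.

{\bf Step 3: The new error.} Outside the intervals $[t_i,t_i+\delta]$, $i\ge1$,
the field $u^+$ is an exact solution. This is the second inclusion in \eqref{it3}.
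On $[t_i,t_i+\delta]$,
\begin{align*}
E(u^+)={}&\big[E(w_i)+\theta_i'U_i\big]+\theta_i'\big[v_i-v_{i-1}-U_i\big]\\
&+\big[\theta_i\partial_tv_i+(1-\theta_i)\partial_tv_{i-1}+F(\bar u)\big]
+\PP\dive\big[\bar u\otimes w_i+w_i\otimes\bar u\big].
\end{align*}
Each of the four terms is $O(L^2\delta)$ in $L^1(t_i,t_i+\delta;Y)$. For the first
this is \eqref{p2}. The second bracket vanishes at $t_i$, so it is $O(L^2\delta)$
in $H^2$ by \eqref{vi}, and $\int\theta_i'\,dt=1$. The third bracket is $O(L^2)$ in
$H^2$ at each time. The last term is controlled by
$\|\bar u\|_{L^\infty_{t,x}}\|w_i\|_{L^1_tL^2_x}\lesssim L\delta$, by \eqref{Y} and
\eqref{p1}. Summing over $i$ gives
$\|E(u^+)\|_{L^1_tY}\lesssim L^6\delta\le L^{-2}$, which completes \eqref{it1}.

{\bf Step 4: The support.} Let $t\in[t_i,t_{i+1}]$ lie outside the closed set
$\mathcal I(u)+[0,2h]$. If $i\ge1$, then $E(u)=0$ on $[t_{i-1},t]$. By uniqueness,
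$v_{i-1}=v_i=u$ on $[t_i,t]$. Hence $U_i=0$, $w_i=0$ and $u^+(t)=u(t)$. If $i=0$,
then $u^+(t)=v_0(t)=u(t)$ for the same reason. This proves the first inclusion in
\eqref{it3}.\qed

\section{Velocity perturbations in the super-critical regimes}\label{S3}

We begin the proof of Proposition \ref{pulse}. Let
\[
\eps=\tfrac19\min\{3-2\alpha,\ s_j-s\}\in(0,\tfrac19],\qquad
\lambda=\delta^{-2/\eps}.
\]
We write $f\lessapprox f'$ if $f\lesssim(\log\lambda)^Cf'$ for an absolute constant
$C$. Since $\lambda^{-\eps}=\delta^2$, a quantity that is
$\lessapprox\lambda^{-\eps}$ is at most $\delta$ when $\delta$ is small. Define
positive integers $N,M,\mu,\tau$ by rounding up the entries of the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & N & M & \mu & \tau\\ \hline
\mathcal A_1 & \lambda^{1-3\eps} & \lambda^{1-4\eps} & \lambda^{3-2\alpha-5\eps}
 & \lambda^{4\alpha-4+9\eps}\\
\mathcal A_2 & \lambda^{2\alpha-2+2\eps} & 1 & 1 & \lambda^{2\alpha}
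\end{array}
\]
Here $N$, $M$ and $\tau$ measure the concentration across the jet, along the jet
and in time, and $\mu$ measures its speed. Put also
\[
K=\lceil\lambda^{2\eps}\rceil,\qquad \sigma=\lceil\lambda/N\rceil,\qquad
\kappa=\frac1\mu\Big(\frac{NM}{\tau}\Big)^{\frac12},\qquad
Q(\rho,r)=\tau^{\frac12-\frac1\rho}(NM)^{\frac12-\frac1r}.
\]
For small $\delta$ we have $N,M,\mu\le\lambda$, $\lambda\le\sigma N\le2\lambda$ and
$\lambda^{9\eps}\le\tau\le\lambda^3$. After the next lemma the two regimes are no
longer distinguished.

\begin{Lemma} (Parameters) We have
\begin{align}
K^{-\frac12}+\frac K\sigma+\frac1N+\frac{K+M}{\lambda}&\lesssim\lambda^{-\eps},\label{c1}\\
K\kappa+\frac{M}{\lambda\kappa}&\lesssim\lambda^{-\eps},\label{c2}\\
Q(1,2)+\lambda^{2\alpha-1}Q(1,1)+\lambda^sQ(\gamma,p)&\lesssim\lambda^{-\eps}.\label{c3}
\end{align}
\end{Lemma}
{\bf Proof.} In both rows $\sigma\gtrsim\lambda^{3\eps}$, $N\ge\lambda^{2\eps}$ and
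$M\lesssim\lambda^{1-4\eps}$, which gives \eqref{c1}. In the first row
$\kappa\simeq\lambda^{-3\eps}$, and in the second $\kappa\simeq\lambda^{\eps-1}$,
which gives \eqref{c2}. Next, $Q(1,2)=\tau^{-1/2}\le\lambda^{-\eps}$, and in both
rows $Q(1,1)^{-2}=\tau NM\simeq\lambda^{4\alpha-2+2\eps}$. Finally,
$Q(\gamma,p)\simeq\lambda^{-s_j+e_j\eps}$ with
\[
e_1=9\big(\tfrac12-\tfrac1\gamma\big)-7\big(\tfrac12-\tfrac1p\big)\le8,\qquad
e_2=2\big(\tfrac12-\tfrac1p\big)\le1,
\]
while $s-s_j\le-9\eps$.\qed

\subsection{Temporal building blocks.}
Fix $g_0\in C_c^\infty((0,1))$ with $\int g_0^2\,dt=1$, and set
\[
g(t)=\tau^{\frac12}g_0(\tau t),\qquad\theta(t)=\int_0^tg^2\,dt',\qquad A=18/\eps .
\]
Since $\tau^{-1}<\delta$ and $\delta^{-A}=\lambda^9$, the function $\theta$ is as
required in Proposition \ref{pulse}.

\subsection{Spatial building blocks.}
Let $\Lambda=\{(1,0),(0,1),(1,1),(1,-1)\}$, and let
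\[
D_n(y)=\sqrt{2/n}\sum_{l=n+1}^{2n}\cos(2\pi ly),\qquad\text{so that}\quad
\int_0^1D_n^2\,dy=1.
\]
Its norms are recorded in Lemma \ref{dir}. For $k\in\Lambda$ define
\[
\varphi_k(t,x)=D_M\big(k\cdot x+\mu\theta(t)\big),\qquad
\psi_k(x)=D_N(\sigma k^\perp\cdot x).
\]
Note that $k\cdot\nabla\psi_k=0$. The primitive $\Phi(y)=\int_0^y(D_M^2-1)\,dy'$ is
a $1$-periodic trigonometric polynomial of degree $4M$ with $|\Phi|\le1$. Put
\[
\Phi_k(t,x)=\Phi\big(k\cdot x+\mu\theta(t)\big)-\Phi(k\cdot x).
\]
As $\mu$ is an integer, $\Phi_k$ vanishes both where $\theta=0$ and where
$\theta=1$. Therefore
\begin{equation}\label{Phi}
\supp_t\Phi_k\subset(0,\tau^{-1}),\qquad
\partial_t\Phi_k=\mu g^2(\varphi_k^2-1).
\end{equation}
Integrating in time, we obtain
\begin{equation}\label{avg}
\int g^2(t)\varphi_k^2(t,x)\,dt=1\qquad\text{for every }x\in\T^2 .
\end{equation}

\subsection{Velocity perturbations.}
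{\bf Amplitudes.} Let $U$ be admissible with $\|U\|_{H^2}\le1$. The matrix
\[
R=-\nabla\Delta^{-1}U-(\nabla\Delta^{-1}U)^{\top}
=\begin{pmatrix}R_1&R_2\\R_2&-R_1\end{pmatrix}
\]
is symmetric and trace-free. It satisfies $\dive R=-U$,
$\|R\|_{L^1}\lesssim\|U\|_Y$ and $\|R\|_{C^1}\lesssim\|R\|_{H^3}\lesssim1$. With
$z^\pm=\max\{\pm z,0\}$, let
\[
c_{(1,0)}=2R_1^+,\qquad c_{(0,1)}=2R_1^-,\qquad c_{(1,1)}=R_2^+,\qquad
c_{(1,-1)}=R_2^- .
\]
Then $\sum_kc_k\,k\otimes k=R+(|R_1|+|R_2|)\,{\rm Id}$, and so
\begin{equation}\label{geom}
\PP\dive\sum_{k\in\Lambda}c_k\,k\otimes k=-U .
\end{equation}
Each $c_k$ is nonnegative with Lipschitz norm $O(1)$, so
$\|\sqrt{c_k}\|_{C^{1/2}}\lesssim1$. Let $a_k=a_k(x)$ be the Fej\'er mean of order
$K$ of $\sqrt{c_k}$. By Lemma \ref{fejer}, its spectrum lies in $[-K,K]^2$, and
\begin{equation}\label{amp}
\|a_k\|_{L^2}^2\lesssim\|U\|_Y,\quad\ \|a_k\|_{L^\infty}\lesssim1,\quad\
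\|\nabla a_k\|_{L^\infty}\lesssim K,\quad\
\|a_k^2-c_k\|_{L^\infty}\lesssim K^{-\frac12}.
\end{equation}

\noindent{\bf The pulse.} We define
\begin{equation}\label{w}
W_k=g\,a_k\varphi_k\psi_k\,k,\qquad
Z_k=-\mu^{-1}\dive\big(a_k^2\psi_k^2\Phi_k\,k\otimes k\big),\qquad
w=\PP(W+Z),
\end{equation}
where $W=\sum_kW_k$ is the principal part and $Z=\sum_kZ_k$ is the corrector. For
small $\delta$, \eqref{c1} has the following consequences for the spectra.

\begin{itemize}
\item[(S1)] A frequency of $W_k$ has the form $\xi=\xi'+l\sigma k^\perp$ with
$|\xi'|\lesssim K+M$ and $N<|l|\le2N$. Hence $|\xi|\simeq\lambda$ and
$|k\cdot\xi|\lesssim K+M$.
\item[(S2)] The spectra of $Z_k$ and $w$ lie in $\{1\le|\xi|\lesssim\lambda\}$.
\item[(S3)] The frequencies of $\psi_k^2-1$ are nonzero multiples of
$\sigma k^\perp$. Hence $(\psi_k^2-1)a_k^2$ and $(\psi_k^2-1)\nabla(a_k^2)$ have
spectra in $\{\sigma/2\le|\xi|\lesssim\lambda\}$.
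\end{itemize}
In particular $w$ is admissible. It vanishes if $U=0$, and
$\supp_tw\subset(0,\tau^{-1})\subset(0,\delta)$ by \eqref{Phi}.

\subsection{Estimates of velocity perturbations.}
\begin{Lemma}\label{est} (Estimates of the pulse)
For $\rho,r\in[1,\infty]$,
\begin{equation}\label{west}
\|w\|_{L^\rho_tL^r_x}\lessapprox Q(\rho,r),\qquad
\|W\|^2_{L^2_{t,x}}\lesssim\|U\|_Y\lesssim1,\qquad
\|w-W\|_{L^2_{t,x}}\lesssim\lambda^{-\eps}.
\end{equation}
Moreover, \eqref{p1} holds.
\end{Lemma}
{\bf Proof.} Lemma \ref{dir} and \eqref{amp} give
$\|W_k\|_{L^\rho_tL^r_x}\lessapprox Q(\rho,r)$. Since $k\cdot\nabla\psi_k=0$,
\[
|Z_k|\lesssim\mu^{-1}\psi_k^2\,\big|k\cdot\nabla(a_k^2\Phi_k)\big|
\lesssim\mu^{-1}\psi_k^2\big(K+\varphi_k^2(t,x)+\varphi_k^2(0,x)\big)
\mathbf 1_{[0,1/\tau]}(t).
\]
By Lemma \ref{dir} and \eqref{c2}, it follows that
\begin{equation}\label{Z}
\|Z_k\|_{L^\rho_tL^r_x}\lesssim K\mu^{-1}\tau^{-\frac1\rho}(NM)^{1-\frac1r}
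=K\kappa\,Q(\rho,r)\lesssim\lambda^{-\eps}Q(\rho,r).
\end{equation}
By Lemma \ref{bern}, applying $\PP$ costs at most a logarithm. This proves the
first bound in \eqref{west}. The second follows from \eqref{amp}, because
\eqref{avg} and (S3) give
\[
\|W_k\|^2_{L^2_{t,x}}=|k|^2\int_{\T^2}a_k^2\psi_k^2\,dx=|k|^2\int_{\T^2}a_k^2\,dx .
\]
The Fourier coefficient of $W_k$ at $\xi$ is parallel to $k$, and ${\rm Id}-\PP$
projects it onto $\xi$. So (S1) and Plancherel's theorem give
$\|({\rm Id}-\PP)W_k\|_{L^2_{t,x}}\lesssim(K+M)/\lambda$. Since
$w-W=\PP Z-({\rm Id}-\PP)W$ and $Q(2,2)=1$, the third bound follows from
\eqref{c1} and \eqref{Z}.

We turn to \eqref{p1}. The $L^2_{t,x}$ bound is immediate from \eqref{west}. By
(S2), Lemma \ref{bern} and \eqref{c3},
\[
\|w\|_X\lessapprox Q(1,2)+\lambda^sQ(\gamma,p)\lesssim\lambda^{-\eps}.
\]
Finally, by \eqref{Phi},
\begin{align}
\partial_tW_k&=a_k\psi_k\big(g'\varphi_k+\mu g^3D_M'(k\cdot x+\mu\theta)\big)k,\label{dW}\\
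\partial_tZ_k&=-g^2\dive\big(a_k^2\psi_k^2(\varphi_k^2-1)\,k\otimes k\big).\label{dZ}
\end{align}
The $L^\infty_tL^2_x$ norms of these two fields are $\lesssim\mu M\tau^{3/2}$ and
$\lesssim\lambda\tau NM$ respectively, hence $\lesssim\lambda^{13/2}$. By (S2),
$\tn w\lessapprox\lambda^5\tau^{1/2}+\lambda^2\lambda^{13/2}\lesssim\lambda^{17/2}$.
Thus $\tn w\le\lambda^9=\delta^{-A}$ for small $\delta$.\qed

\section{The error in the super-critical regimes}\label{S4}

It remains to prove \eqref{p2}.

\subsection{Decomposition of the error.}
By \eqref{dZ} and $k\cdot\nabla\psi_k=0$,
\begin{align*}
\partial_tZ_k+\dive(W_k\otimes W_k)&=g^2\dive(a_k^2\psi_k^2\,k\otimes k)\\
&=g^2\dive(a_k^2\,k\otimes k)+g^2(\psi_k^2-1)\big(k\cdot\nabla(a_k^2)\big)k .
\end{align*}
Sum over $k$, apply $\PP$, and use \eqref{geom} and $\theta'=g^2$. The result is
\begin{align*}
E(w)+\theta'U={}&\underbrace{\PP\partial_tW}_{E_1}
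+\underbrace{\nu(-\Delta)^\alpha w}_{E_2}
+\underbrace{g^2\,\PP\sum_k(\psi_k^2-1)\big(k\cdot\nabla(a_k^2)\big)k}_{E_3}\\
&+\underbrace{g^2\,\PP\dive\sum_k(a_k^2-c_k)\,k\otimes k}_{E_4}
+\underbrace{\PP\dive\sum_{k\ne k'}W_k\otimes W_{k'}}_{E_5}\\
&+\underbrace{\PP\dive(w\otimes w-W\otimes W)}_{E_6}.
\end{align*}

\subsection{Decay of the error.}
Let $f$ and $S$ have spectra in $\{|\xi|\lesssim\lambda\}$. Lemma \ref{bern},
applied after subtracting the mean, gives
\[
\|\PP\dive S\|_Y\lessapprox\|S\|_{L^1},\qquad
\|(-\Delta)^\alpha f\|_Y\lessapprox\lambda^{2\alpha-1}\|f\|_{L^1}.
\]
It also gives $\|\PP f\|_Y\lessapprox\ell^{-1}\|f\|_{L^1}$ if the spectrum of $f$
lies in $\{1\le\ell\le|\xi|\lesssim\lambda\}$. We use these three bounds without
further mention.

\medskip\noindent{\bf (i) Linear error.} We have
$\|g'\|_{L^1}+\|g^3\|_{L^1}\lesssim\tau^{1/2}$. Hence (S1), \eqref{dW} and Lemma
\ref{dir} give
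\[
\|E_1\|_{L^1_tY}\lessapprox\lambda^{-1}\|\partial_tW\|_{L^1_{t,x}}
\lessapprox\lambda^{-1}\mu M\tau^{\frac12}(NM)^{-\frac12}=\frac{M}{\lambda\kappa}.
\]
By (S2) and \eqref{west}, $\|E_2\|_{L^1_tY}\lessapprox\lambda^{2\alpha-1}Q(1,1)$.

\medskip\noindent{\bf (ii) Oscillation error.} Recall that $\int g^2\,dt=1$ and
$\|\psi_k^2-1\|_{L^1}\le2$. We use \eqref{amp}, together with (S3) for $E_3$ and
\eqref{Y} for $E_4$, to get
\[
\|E_3\|_{L^1_tY}\lessapprox K/\sigma,\qquad\|E_4\|_{L^1_tY}\lesssim K^{-\frac12}.
\]
By \eqref{avg} and the Cauchy-Schwarz inequality,
$\int g^2|\varphi_k\varphi_{k'}|\,dt\le1$ for every $x$. Distinct elements of
$\Lambda$ are linearly independent, so Lemma \ref{dir} yields
\[
\|E_5\|_{L^1_tY}\lessapprox\sum_{k\ne k'}\|\psi_k\psi_{k'}\|_{L^1}
\lesssim\|D_N\|_{L^1}^2\lessapprox N^{-1}.
\]

\noindent{\bf (iii) Corrector error.} By \eqref{west},
\[
\|E_6\|_{L^1_tY}\lessapprox\|w-W\|_{L^2_{t,x}}
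\big(\|w\|_{L^2_{t,x}}+\|W\|_{L^2_{t,x}}\big)\lesssim\lambda^{-\eps}.
\]

By \eqref{c1}--\eqref{c3}, all six terms are $\lessapprox\lambda^{-\eps}$, uniformly
in $U$. This gives \eqref{p2} and completes the proof of Proposition
\ref{pulse}.\qed

\section{Proof of main results}\label{S5}

{\bf Proof of Theorem \ref{main}.} Fix $b\ge8$ with $4/b<\eta_*$. Take $B$ from
Proposition \ref{iter}, and fix $0<\beta'<(2B^2+1)^{-1}$. For an integer
$L_0\ge\tn{\tilde u}$ put
\[
L_{q+1}=L_q^B,\qquad h_q=TL_q^{-4},\qquad\delta_q=L_q^{-b}.
\]
We take $L_0$ so large that Proposition \ref{iter} applies to every $L\ge L_0$ and
that, for all $q\ge0$,
\begin{equation}\label{L0}
\sum_{n\ge0}L_n^{-1}\le\eps_*,\qquad 2\delta_0<h_0\le\frac{\eps_*}4,\qquad
\sum_{n\ge q}h_n\le2h_q,\qquad 4h_{q+1}\le\delta_q .
\end{equation}
Let $u_0=\tilde u$, and let $u_{q+1}=u_q^+$ be given by Proposition \ref{iter} with
$L=L_q$. The first bound in \eqref{it1} allows the induction to continue.

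{\bf Convergence.} By \eqref{it1} and \eqref{L0}, $u_q$ converges in $X$ to a field
$u$ satisfying $(v)$. For $q\ge1$, \eqref{it1} and \eqref{it2} give
\[
\|u_{q+1}-u_q\|_{L^2_{t,x}}\lesssim L_{q-1}^{-1/2},\qquad
\|u_{q+1}-u_q\|_{H^1_{t,x}}\lesssim L_{q+1}=L_{q-1}^{B^2}.
\]
By interpolation,
$\|u_{q+1}-u_q\|_{H^{\beta'}_{t,x}}\le C_{\beta'}L_{q-1}^{B^2\beta'-(1-\beta')/2}$,
and the exponent is negative. So $u_q\to u$ also in $H^{\beta'}_{t,x}$, and in
particular in $L^2_{t,x}$.

Since $u_q(0)=\tilde u(0)$, the left-hand side in Definition \ref{weak}, with $u_q$
in place of $u$, equals $-\iint E(u_q)\cdot\zeta\,dx\,dt$. This tends to zero by
\eqref{Y} and \eqref{it1}. Hence $u$ satisfies the weak formulation with datum
$\tilde u(0)$.

{\bf Regular times.} By \eqref{it3},
\[
\mathcal I(u_{n+1})\subset\mathcal I(u_n)\cup\supp_t(u_{n+1}-u_n)
\subset\mathcal I(u_n)+[0,2h_n].
\]
By induction and \eqref{L0}, all increments $u_{n+1}-u_n$ with $n\ge q$ vanish
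outside the compact set
\[
\mathscr B_q=\mathcal I(u_q)+[0,4h_q].
\]
Thus $u=u_q$ on $[0,T]\setminus\mathscr B_q$, and $u$ is a smooth solution there.
By \eqref{it3} and \eqref{L0},
\begin{equation}\label{cover}
\mathscr B_{q+1}\subset\bigcup_{1\le i<L_q^4}[ih_q,\,ih_q+2\delta_q].
\end{equation}
Let $\mathscr B_\infty=\bigcap_q\mathscr B_q$ and
$\mathscr G=(0,T)\setminus\mathscr B_\infty$, which is open. If $\eta>4/b$, then
$L_q^4(2\delta_q)^\eta\to0$. So $\mathscr B=\mathscr B_\infty\cup\{0,T\}$ has
Hausdorff dimension at most $4/b<\eta_*$, which is $(iii)$.

On the null set $\mathscr B_\infty$ we put $u(t)=0$ if $\gamma<\infty$. If
$\gamma=\infty$, we use instead the limit of $u_q(t)$ in $W^{s,p}$, which is uniform
in $t$. Then $u(t)$ is divergence-free and mean-free for every $t$, and $(i)$
holds.

By \eqref{cover}, $\mathscr B_1\subset[h_0,T-h_0+2\delta_0]\subset(0,T)$. So $u$ is
a smooth solution near $0$ and near $T$. By uniqueness, on $[0,h_0)$ it is the one
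issued from $\tilde u(0)$. This completes $(ii)$. Finally,
$\mathcal I(\tilde u)\subset\supp_t\tilde u$, and therefore
\[
\supp_tu\subset\supp_t\tilde u\cup\mathscr B_0\subset\supp_t\tilde u+[0,4h_0].
\]
By \eqref{L0}, this gives $(iv)$.\qed

\noindent{\bf Proof of Corollary \ref{cor}.} Fix an admissible $V=V(x)\ne0$. Apply
Theorem \ref{main} to $\tilde u=u^{\rm in}+ntV$, $n\in\mathbb N$, with
$\eps_*=\frac13\|tV\|_{L^1_tL^2_x}$. The resulting solutions have the datum
$u^{\rm in}$, and they are pairwise distinct by $(v)$.\qed

\appendix
\section{Analytic tools}\label{app}

The four facts below are classical, and we recall why they hold. In Lemmas
\ref{dir} and \ref{fejer} we use Bernstein's inequality
$\|f'\|_{L^r}\le2\pi n\|f\|_{L^r}$ for $1$-periodic trigonometric polynomials of
degree at most $n$. Throughout, $1\le r\le\infty$.

\begin{Lemma}\label{bern} (Multipliers)
Let $T_m$ be the Fourier multiplier with a symbol $m\in C^\infty(\R^2\setminus\{0\})$
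that is homogeneous of degree $d\in\R$. If $f$ has spectrum in
$\{\ell_1\le|\xi|\le\ell_2\}$, where $1\le\ell_1\le\ell_2$, then
\[
\|T_mf\|_{L^r}\le C_m\log(2\ell_2)\max\{\ell_1^d,\ell_2^d\}\|f\|_{L^r},\qquad
\|f\|_{W^{s,p}}\lesssim\log(2\ell_2)\,\ell_2^s\|f\|_{L^p}.
\]
\end{Lemma}
{\bf Proof.} Take $\chi\in C_c^\infty(\R^2\setminus\{0\})$ with
$\sum_{n\ge0}\chi(2^{-n}\xi)=1$ for $|\xi|\ge1$. The kernel of the multiplier
$m(\xi)\chi(2^{-n}\xi)=2^{nd}(m\chi)(2^{-n}\xi)$ is the periodization of a rescaled
Schwartz function, and has $L^1$ norm at most $C_m2^{nd}$. Only the
$O(\log(2\ell_2))$ indices with $\ell_1\lesssim2^n\lesssim\ell_2$ contribute. This
gives the first bound. The same count bounds $\|f\|_{B^s_{p,1}}$, which gives the
second.\qed

\begin{Lemma}\label{dir} (Dirichlet kernels)
For $n\ge1$ we have $\|D_n\|_{L^2}=1$ and
\[
\|D_n\|_{L^r}\lesssim n^{\frac12-\frac1r}\log(2n),\qquad
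\|D_n^2\|_{L^r}\lesssim n^{1-\frac1r},\qquad
\|D_n'\|_{L^r}\lesssim n\|D_n\|_{L^r}.
\]
If $\xi_1,\xi_2\in\Z^2$ are linearly independent and $f_1,f_2\in C(\T)$, then
\[
\|f_1(\xi_1\cdot x)f_2(\xi_2\cdot x)\|_{L^r(\T^2)}=\|f_1\|_{L^r(\T)}\|f_2\|_{L^r(\T)}.
\]
\end{Lemma}
{\bf Proof.} The $L^2$ norm is computed by orthogonality. Summing a geometric
series gives $|D_n(y)|\le\sqrt{2/n}\,\min\{n,|\sin\pi y|^{-1}\}$. The first two
bounds follow for $r=1,\infty$, and then for all $r$ by H\"older's inequality. The
third is Bernstein's inequality. The map $x\mapsto(\xi_1\cdot x,\xi_2\cdot x)$ is a
continuous homomorphism of $\T^2$ onto itself, so it preserves Lebesgue measure.
This gives the last identity.\qed

\begin{Lemma}\label{fejer} (Fej\'er means)
Let $f\in C^{1/2}(\T^2)$, and let $f_K$ be its convolution with the Fej\'er kernel
of order $K$ in each variable. Then $f_K$ has spectrum in $[-K,K]^2$, and
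\[
\|f_K\|_{L^r}\le\|f\|_{L^r},\qquad
\|\nabla f_K\|_{L^\infty}\lesssim K\|f\|_{L^\infty},\qquad
\|f_K-f\|_{L^\infty}\lesssim K^{-\frac12}\|f\|_{C^{1/2}}.
\]
\end{Lemma}
{\bf Proof.} The Fej\'er kernel is a nonnegative trigonometric polynomial of degree
at most $K$ with integral one. With Bernstein's inequality this gives all but the
last bound. On $[-\frac12,\frac12]$ the kernel is
$\lesssim\min\{K,K^{-1}y^{-2}\}$, so its integral against $|y|^{1/2}$ is
$O(K^{-1/2})$.\qed

\begin{Lemma}\label{local} (Local smooth solutions)
There is $c>0$ such that each admissible datum with $H^5$ norm at most $L$
generates an admissible solution of $E(v)=0$ on $[0,c/L]$, with
$\|v(t)\|_{H^5}\le2L$. Two smooth solutions with the same datum coincide.
\end{Lemma}
This is the standard energy method; see \cite[Chapter 3]{MB}. The dissipation has
a favorable sign in every $H^n$ estimate, so the Fourier-Galerkin approximations
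satisfy $\frac{d}{dt}\|v\|_{H^n}\le C_n\|\nabla v\|_{L^\infty}\|v\|_{H^n}$. The case
$n=5$ gives the time $c/L$ and the bound $2L$. The cases $n>5$ give smoothness on
the same interval. The $L^2$ estimate for a difference of two solutions gives
uniqueness.

\end{document}
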